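\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\usepackage[lite]{amsrefs}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\title{The Mori dream hypersurfaces of $(\PP^1)^k\times Y$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14C20, 14M25}
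\keywords{Cox rings, Mori dream spaces, hypersurfaces}

\begin{document}

\begin{abstract}
We classify the very general ample hypersurfaces of $(\PP^1)^k\times Y$ with finitely generated Cox ring, where $Y$ is a smooth Mori dream space, under mild non-linearity assumptions on the degree. The degree on $(\PP^1)^k$ must be $(1,\dots,1)$, $(2,1,\dots,1)$, $(d)$, $(d,1)$ or $(3,1,1)$, and the codimension of the irrelevant locus of $Y$ must exceed an explicit threshold. The Cox ring is then a normalized base change of the Cox ring of the universal hypersurface. As a consequence, we extend Ottem's classification from two projective spaces to any number of them, leaving aside only certain hypersurfaces which are linear on a factor of dimension at least two.
\end{abstract}

\maketitle

\section*{Introduction}

The ground field $\K$ is algebraically closed, uncountable and of characteristic $0$. An \emph{ambient variety} is a smooth projective variety whose Picard group is free of finite rank.

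Let $X$ be a general ample hypersurface in a smooth Mori dream space $Z$ of dimension at least four. By work of Hausen, Jow, and Artebani and Laface~\cites{hau,jow,al}, the Cox ring $\R(X)$ is a quotient of $\R(Z)$ if the irrelevant locus of $Z$ has codimension at least three. Components of codimension two force new generators, possibly infinitely many. Herrera, Laface and Ugaglia~\cite{hlu} gave an algorithm which finds these generators and stops exactly when they are finite in number. They also computed $\R(X)$ when there is one such component and the coefficients of the equation along it satisfy a codimension condition.

The basic source of these components is a factor $\PP^1$. Ottem~\cite{ott} settled the case $Z=\PP^1\times\PP^n$ and began the study of longer products; see also~\cites{ito,den,pis,dl}. In the presence of several components, the known results mostly concern Calabi--Yau hypersurfaces~\cites{co,alu,oyz}. In this paper we decide finite generation for $Z=(\PP^1)^k\times Y$, with no restriction on $k$, on the Picard rank of $Y$, or on the canonical class of $X$.

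Throughout, $Y$ is an ambient variety with finitely generated Cox ring, and $H$ is an ample base point free class on $Y$. Let $\widehat Y\subseteq\overline Y=\Spec\R(Y)$ be the characteristic space, and set
\[
\nu(Y):=\operatorname{codim}_{\overline Y}(\overline Y\setminus\widehat Y)-1 .
\]
Thus $\nu(\PP^{n_1}\times\dots\times\PP^{n_l})=\min_j n_j$. We allow $Y$ to be a point, with $\nu(Y)=\infty$.

Our first result removes $Y$ from the problem. Let $M$ be an ambient variety, and let $\mathcal E$ be a vector bundle of rank $c\geq1$ on $M$, generated by a vector space $V$ of sections. The \emph{universal zero locus}
\[
\X:=\{(x,\varphi)\in M\times V:\varphi(x)=0\}
\]
is a vector bundle over $M$, and its Cox ring is an algebra over the coordinate ring $\K[V]$. When $\R(\X)$ is finitely generated, we write $\mathcal N$ for the fibre of $\Spec\R(\X)\to V$ over the origin, and we define the \emph{excess}
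\[
\varepsilon(\X):=\dim\mathcal N-\dim M-\operatorname{rk}\Pic(M).
\]
For a subvariety $X$ of an ambient variety $Z$, put $\R_Z(X):=\bigoplus_{D\in\Pic(Z)}H^0(X,D)$. This is the Cox ring of $X$ if $X$ is smooth and restriction identifies the Picard groups.

\begin{introthm}\label{thm:base}
Let $X\subseteq M\times Y$ be the zero locus of a general element of $V\otimes H^0(Y,H)$.
\begin{enumerate}
\item Suppose that $\R(\X)$ is finitely generated and that $\nu(Y)\geq c+1+\varepsilon(\X)$. Then $\R_{M\times Y}(X)$ is finitely generated. It is the normalization of the image of
\[
\R(\X)\otimes_{\K[V]}\R(Y),
\]
and it equals this tensor product if both factors are Cohen--Macaulay.
\item Suppose that $-K_M-\det\mathcal E$ is nef, and that its restriction to the general fibre of $\X\to V$, assumed nonempty, is big. Then $\R(\X)$ is finitely generated and $\varepsilon(\X)=0$.
\end{enumerate}
\end{introthm}

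The positivity in (2) concerns only the fibres of $X\to Y$, so $X$ itself need not be uniruled. Hypothesis (2) is also not necessary: in Section~\ref{sec:pencils} we treat an infinite series of cases by a direct study of pencils of binary forms.

Now let $\dd=(d_1,\dots,d_k)$, with $k\geq 1$ and $d_1\geq\dots\geq d_k\geq1$. We say that $\dd$ has \emph{finite type} if it occurs in the following table, which also defines the number $n(\dd)$.
\[
\begin{array}{c|ccccc}
\dd&(1,\dots,1)&(2,1,\dots,1)&(3,1,1)&(d),\ d\geq3&(d,1),\ d\geq3\\[2pt]
\hline
n(\dd)&2&2&3&d&2d-3
\end{array}
\]
The first two columns include $(1)$ and $(2)$. Let $\Sigma$ be an irreducible component of $\overline Y\setminus\widehat Y$. We say that $H$ \emph{is a power along $\Sigma$} if $H=eA+A'$, where $e\geq2$, the classes $A$ and $A'$ are base point free, and some section of $A'$ does not vanish identically on $\Sigma$. Our main result is the following.

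\begin{introthm}\label{thm:main}
Let $Z=(\PP^1)^k\times Y$ have dimension at least $4$, and let $X\subseteq Z$ be a hypersurface of degree $(\dd,H)$.
\begin{enumerate}
\item If $\dd$ has finite type and $\nu(Y)\geq n(\dd)$, then a general $X$ is a Mori dream space.
\item If $\dd$ does not have finite type, then a very general $X$ is not a Mori dream space.
\item If $\dd\neq(1,\dots,1)$ has finite type, and $H$ is a power along a component of codimension at most $n(\dd)$, then a very general $X$ is not a Mori dream space.
\end{enumerate}
In particular, suppose that $H=eA$ with $e\geq2$ and $A$ base point free, and that $d_1\geq2$ or $\nu(Y)\geq2$. Then a very general $X$ is a Mori dream space if and only if $\dd$ has finite type and $\nu(Y)\geq n(\dd)$.
\end{introthm}

For $k=1$ and $Y=\PP^n$ this is Ottem's criterion. For $k=1$ and $Y$ of Picard rank one, Denisi and Laface~\cite{dl} proved (1). Some assumption on $H$ is needed in (3), since a general hypersurface of bidegree $(d,1)$ in $\PP^1\times\PP^n$ is toric. For products of projective spaces we obtain the following classification.

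\begin{introcor}\label{cor:products}
Let $Z=(\PP^1)^k\times\PP^{n_1}\times\dots\times\PP^{n_l}$, with $k\geq1$, all $n_j\geq2$ and $\dim Z\geq4$. Let $X\subseteq Z$ be a very general ample hypersurface of degree $(\dd,e_1,\dots,e_l)$. Assume that $k\geq3$, or that $d_1\leq3$, or that all $e_j\geq2$. Then $X$ is a Mori dream space if and only if $\dd$ has finite type and $n_j\geq n(\dd)$ for every $j$ with $e_j\geq2$.
\end{introcor}

The hypersurfaces of such products which we leave undecided are those with $\dd=(d)$ or $(d,1)$ and $d\geq4$, for which some $n_j$ is smaller than $n(\dd)$ and all these small factors have $e_j=1$.

Section~\ref{sec:base} contains the proof of Theorem~\ref{thm:base}. Section~\ref{sec:pencils} deals with the universal curve of bidegree $(d,1)$, and Section~\ref{sec:obs} with the obstructions to finite generation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Corollary~\ref{cor:products} in Section~\ref{sec:cor}. Section~\ref{sec:app} gives a criterion for complete intersections and two examples.

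\section{Cox rings and base change}\label{sec:base}

\subsection{Fibres and flips}
If $X$ maps to an ambient variety $Z$, we denote by $\widehat X$ the pullback of the universal torsor of $Z$. Thus $\R_Z(X)=\Gamma(\widehat X,\OO)$. An open subset is \emph{big} if its complement has codimension at least two. We write $B_m$ for the space of binary forms of degree $m$, with $B_m=0$ for $m<0$, and $\ell_t\in B_1$ for a nonzero form vanishing at $t\in\PP^1$. The letter used for a point of a projective space also denotes the hyperplane class of that space.

\begin{lemma}\label{lem:fibre}
Let $M,M'$ be ambient varieties and let $X\subseteq M\times M'$ be a closed subvariety mapping onto $M'$. If $\R_{M\times M'}(X)$ is finitely generated, then so is $\R_M(X_y)$ for very general $y\in M'$.
\end{lemma}

\begin{proof}
For each $D\in\Pic(M)$, the direct image of $\OO_X(D)$ on $M'$ commutes with base change over a dense open subset. It is also globally generated after an ample twist. Hence, for very general $y$, the restriction map $\R_{M\times M'}(X)\to\R_M(X_y)$ given by a point of the torsor over $y$ is surjective.
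\end{proof}

In all our uses of this lemma, the equations of $X_y$ are the image of those of $X$ under a surjective linear map. A very general fibre of a very general $X$ is then very general in its own family.

The next construction is Ottem's flip~\cite{ott}*{\S2}, written as a zero locus. For $d\geq2$, let $\mathcal S$ be the bundle on $\PP^{d-1}=\PP(B_{d-1})$ whose fibre at $z$ is $B_d/zB_1$. It has rank $d-1$ and determinant $\OO(2)$, and it is generated by $B_d$.

\begin{lemma}\label{lem:flip}
Let $A$ be a base point free class on an ambient variety $M'$, and let $f\in B_d\otimes H^0(M',A)$ be general. Let $X\subseteq\PP^1\times M'$ and $X^+\subseteq\PP^{d-1}\times M'$ be the zero loci of $f$ as a section of $\OO(d)\boxtimes A$ and of $\mathcal S\boxtimes A$. Then $X$ and $X^+$ are isomorphic in codimension one, and
\[
\R_{\PP^1\times M'}(X)\simeq\R_{\PP^{d-1}\times M'}(X^+).
\]
\end{lemma}

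\begin{proof}
Both loci are smooth of dimension $\dim M'$. The set $T$ of points $y\in M'$ with $f(\cdot,y)=0$ is empty or has codimension $d+1$. In the latter case its preimages in $X$ and $X^+$ have codimension $d$ and $2$. Outside $T$, both loci parametrize the factorizations $f(\cdot,y)=\ell_tz$ up to scalars. Under this identification $t+z=A$, so the two grading groups correspond.
\end{proof}

\subsection{Universal zero loci}
We use the notation of Theorem~\ref{thm:base}, and put $N=\dim V$ and $\rho=\operatorname{rk}\Pic(M)$. Note that $\Pic(\X)=\Pic(M)$, and that the units on $\X$ are constant. For a class $D$ set $\X_D:=\Proj\bigoplus_{m\geq0}H^0(\X,mD)$.

\begin{lemma}\label{lem:null}
Assume that $\R(\X)$ is finitely generated. Suppose that, for each effective class $D$ without fixed components, the fibre of $\X_D\to V$ over $0$ has dimension at most $\beta$. Then $\varepsilon(\X)\leq\beta-\dim M$.
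\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the prime ideal of a component of $\mathcal N$; it is homogeneous. Let $r$ be the transcendence degree of the field of homogeneous fractions of degree zero of $\R(\X)/\mathfrak p$. Then $\dim\R(\X)/\mathfrak p\leq r+\rho$. Choose a transcendence basis $s_1/s_0,\dots,s_r/s_0$, where the $s_i$ are sections of one class $D$ and $s_0\notin\mathfrak p$. After dividing the $s_i$ by their greatest common divisor, we may assume that $D$ has no fixed components. The ideal $\bigoplus_m\mathfrak p_{mD}$ is a point of $\X_D$ over $0$, and its residue field contains the $s_i/s_0$. Hence $r\leq\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
We prove (1). The smooth variety $\widehat\X$ is quasiaffine, so it is a big open subset of $\overline\X:=\Spec\R(\X)$; compare~\cite{adhl}*{Con.~1.6.3.1}. Let $I$ be its complement. The element $f\in V\otimes H^0(Y,H)$ defining $X$ gives a morphism $\overline Y\to V$. Since $H$ is ample, this morphism sends $\overline Y\setminus\widehat Y$ to $0$. The affine scheme $Q:=\overline\X\times_V\overline Y$ contains $\widehat X=\widehat\X\times_V\widehat Y$ as an open subset, and
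\[
Q\setminus\widehat X=(I\times_V\widehat Y)\ \cup\ \big(\mathcal N\times(\overline Y\setminus\widehat Y)\big).
\]
By Bertini, $\widehat X$ is smooth of pure dimension
\[
q:=\dim\overline\X+\dim\overline Y-N=\dim M+\rho-c+\dim\overline Y .
\]
For each $y\in\widehat Y$, the linear map $f\mapsto f(y)\in V$ is surjective. Thus, for general $f$,
\[
\dim(I\times_V\widehat Y)\leq\dim I+\dim\overline Y-N\leq q-2 .
\]
The second part of $Q\setminus\widehat X$ has dimension at most
\[
\dim M+\rho+\varepsilon(\X)+\dim\overline Y-\nu(Y)-1\leq q-2 .
\]
So $\widehat X$ is big in its closure in $Q$, and also in the normalization of that closure. Its ring of functions is therefore the coordinate ring of this normalization. Moreover, $Q$ is cut out in $\overline\X\times\overline Y$ by $N$ equations and has codimension $N$. If both factors are Cohen--Macaulay, then so is $Q$. In that case $\widehat X$ is big in $Q$, and $Q$ is normal by Serre's criterion.

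We prove (2). The class $-K_\X$ is the pullback of $-K_M-\det\mathcal E$, so it is nef and big over the affine variety $V$. By~\cite{bchm}*{Cor.~1.1.9 and Cor.~1.3.2}, $\X$ is a Mori dream space over $V$. Thus $\R(\X)$ is finitely generated, and any class $D$ without fixed components becomes semiample on a small $\mathbb Q$-factorial modification $\X'$, projective over $V$. The variety $\X'$ maps onto $\X_D$. We have $\varepsilon(\X)\geq0$, because $\mathcal N$ contains $\widehat M$. By Lemma~\ref{lem:null}, it remains to show that each component $T$ of the fibre of $\X'$ over $0$ has dimension at most $\dim M$.

Let $r=N-c$ be the rank of $\X\to M$. Take $p>r$, and let $G_1,\dots,G_p\subseteq\X$ be the preimages of general hyperplanes through $0\in V$. By the base point free theorem $-K_\X$ is semiample. Let $\Delta$ be $1/m$ times a general member of a base point free system in $|-mK_\X|$, with $m\geq2$. Blow up the zero section of $\X\to M$. The strict transforms of $\Delta$ and of the $G_i$ are general members of base point free systems. The exceptional divisor has discrepancy $(r-1)-r=-1$ for the pair
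\[
\Big(\X,\ \Delta+\frac rp\sum_{i=1}^pG_i\Big).
\]
So this pair is log canonical. Its log canonical divisor is $\mathbb Q$-linearly trivial, hence its transform on $\X'$ is log canonical too. The transforms of the $G_i$ are Cartier divisors containing $T$.

We now use~\cite{kol}*{Thm.~18.22}: if a pair $(U,\sum b_iD_i)$ is log canonical at a point lying on all the $D_i$, and $K_U$ and the $D_i$ are $\mathbb Q$-Cartier, then $\sum b_i\leq\dim U$. Applying this after cutting $\X'$ by $\dim T$ general very ample divisors, we get $r\leq\dim\X'-\dim T$. This says that $\dim T\leq\dim M$.
\end{proof}

\section{Pencils of binary forms}\label{sec:pencils}

In this section $d\geq3$, $M=\PP^1\times\PP^1$ has coordinates $(t,x)$, $\mathcal E=\OO(d,1)$ and $V=B_d\otimes B_1$. Thus $\dim\X=2d+3$.

\begin{proposition}\label{pro:pencil}
The ring $\R(\X)$ is finitely generated, and $\varepsilon(\X)\leq2d-5$.
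\end{proposition}

We construct birational models of $\X$ from consecutive graded pieces of an ideal generated by two binary forms. Benoist~\cite{ben} used such graded pieces to study the space of punctual complete intersections. The following lemma is a case of Kronecker's classification of pencils of matrices.

\begin{lemma}\label{lem:kron}
Let $I\subseteq B_m$ and $I'\subseteq B_{m+1}$ be subspaces with $B_1I\subseteq I'$ and $\dim I'=\dim I+2$. For $g\leq m+1$ set
\[
I_g:=\{G\in B_g: GB_{m-g}\subseteq I,\ GB_{m+1-g}\subseteq I'\},
\]
so that $I_m=I$ and $I_{m+1}=I'$. Then there are forms $P,Q$ of degrees $a\leq b\leq m+1$ such that $I_g=PB_{g-a}\oplus QB_{g-b}$ for every $g\leq m+1$.
\end{lemma}

\begin{proof}
Multiplication by $\ell_t$ defines a map $I\otimes\OO(-1)\to I'\otimes\OO$ on $\PP^1$, injective on every fibre. Its cokernel $\mathcal G$ is a globally generated bundle of rank two, with $H^0(\mathcal G)=I'$ and $H^0(\mathcal G(-1))=I$. The construction is functorial in the pair, and it sends $(B_{r-1},B_r)$ to $\OO(r)$. Write $\mathcal G=\OO(m+1-a)\oplus\OO(m+1-b)$. The inclusion in $(B_m,B_{m+1})$ gives a map $(P,Q)\colon\mathcal G\to\OO(m+1)$, injective on global sections. Hence the sum $PB_{g-a}+QB_{g-b}$ is direct and lies in $I_g$. Conversely, $G\in I_g$ defines a morphism of pairs $(B_{m-g},B_{m+1-g})\to(I,I')$. So $G\colon\OO(m+1-g)\to\OO(m+1)$ factors through $\mathcal G$.
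\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:pencil}]
Let $\psi\colon\X\dashrightarrow M'$ be a rational map to a projective scheme, and let $\X'$ be the closure of the image of $\X$ in $M'\times V$. Call $\psi$ \emph{admissible} if $\dim M'\leq2d-3$, the map $\X\dashrightarrow\X'$ is birational, and its inverse is an open embedding on a big open subset of $\X'$. In that case the normalization $\X''$ of $\X'$ satisfies
\begin{equation}\label{eq:sections}
H^0(\X,\psi^*A)=H^0(\X'',A)\qquad\text{for all }A\in\Pic(M').
\end{equation}
Indeed, sections on $\X$ restrict to a big open subset of $\X''$. Sections on $\X''$ pull back to $\X$, because $\X\dashrightarrow\X''$ is defined in codimension one.

\smallskip
\emph{Step 1: the maps.}
Given $(t,x,\varphi)\in\X$, write $\varphi(\cdot,x)=\ell_tz$ with $z\in B_{d-1}$, and put $q=\varphi(\cdot,x')$ for some $x'\neq x$. The subspace
\[
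J_m:=zB_{m-d+1}+qB_{m-d}\subseteq B_m,\qquad d-1\leq m\leq2d-3,
\]
does not depend on $x'$. If $z$ and $q$ are nonzero and $\deg\gcd(z,q)\leq1$, they have no syzygy in degree less than $2d-2$. Then $\dim J_m=2(m-d)+3$. So $J_m$ defines a rational map from $\X$ to a Grassmannian, regular at all such points. Let $r_m\in\Pic(\X)$ be the pullback of the Pl\"ucker class; in particular $r_{d-1}=z$.

The map $(t,x)$ is admissible. So is $(x,z)\colon\X\dashrightarrow\PP^1\times\PP^{d-1}$, by the computation in Lemma~\ref{lem:flip} and because $d\leq2d-3$.

\smallskip
\emph{Step 2: the map $\psi_m=(J_m,J_{m+1})$ is admissible for $d-1\leq m\leq2d-4$.}
Let $M_m$ be the projective scheme of pairs $(I,I')$ as in Lemma~\ref{lem:kron} with $\dim I=2(m-d)+3$. For such a pair $a+b=2d-1$, so $a\leq d-1$. The pair is determined by $P$ up to scalars and by $Q$ up to scalars and multiples of $P$. Hence the pairs with a given $a$ form a set of dimension at most $a+(a-1)$. In particular $\dim M_m\leq2d-3$.

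Write $\varphi=x_0\varphi_0+x_1\varphi_1$. The image of $\X$ lies in the closed set
\[
\mathcal Y:=\{(I,I',\varphi)\in M_m\times V:\varphi_0,\varphi_1\in I_d\}.
\]
If $a\leq d-2$, then $b>d$ and $\dim I_d=d-a+1$. The corresponding part of $\mathcal Y$ has dimension at most
\[
(2a-1)+2(d-a+1)=2d+1=\dim\X-2 .
\]
The condition $a=d-1$ means $I_{d-2}=0$, so it is open. On this open set $I_{d-1}=\K P$ and $I_d=PB_1\oplus\K Q$ form vector bundles. Write $\varphi_i=\lambda_iP+c_iQ$, and put $\ell=c_1\lambda_0-c_0\lambda_1\in B_1$. The condition $\ell=0$ has codimension two in the six-dimensional space $I_d\oplus I_d$. So this part of $\mathcal Y$ also has dimension at most $2d+1$.

Let $\mathcal Y^\circ$ be the remaining open set, where $a=d-1$ and $\ell\neq0$. Define a morphism $\mathcal Y^\circ\to\X$ by taking $x=(c_1:-c_0)$ and letting $t$ be the root of $\ell$. Then $\varphi(\cdot,x)=\ell P$. Thus $z=P$, and $q$ is a nonzero multiple of $Q$ modulo $PB_1$. It follows that $\psi_m$ is regular at this point of $\X$, with value $(I,I')$. Conversely, a general point of $\X$ maps into $\mathcal Y^\circ$ and is recovered by this rule. So $\mathcal Y^\circ\to\X$ is an open embedding inverse to $\X\dashrightarrow\mathcal Y$, and $\psi_m$ is admissible.

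\smallskip
\emph{Step 3: the cones.}
Take $\varphi=\ell_0\varphi'$, with $0\neq\ell_0\in B_1$ and $\varphi'$ irreducible of bidegree $(d-1,1)$. The fibre of $\X$ over $\varphi$ is the union of the two intersecting curves $C_1=\{\ell_0(t)=0\}$ and $C_2=\{\varphi'=0\}$. As $\varphi$ varies, they sweep out prime divisors $E_1,E_2\subseteq\X$. An effective divisor containing neither $E_1$ nor $E_2$ has its class in the pointed plane cone
\[
\mathcal C:=\{D:D\cdot C_1\geq0,\ D\cdot C_2\geq0\}.
\]
The class $t$ spans the boundary ray $D\cdot C_1=0$.

Along $C_1\cup C_2$, the forms $z$ and $q$ are nonzero and $\gcd(z,q)$ divides $\ell_0$. So every $J_m$ is regular there. On $C_2$ both $z$ and $q$ are divisible by $\ell_0$, whence $J_m\subseteq\ell_0B_{m-1}$. At a general point of $C_1$ the form $z=\varphi'(\cdot,x)$ is not divisible by $\ell_0$, so this inclusion fails. Therefore $J_m$ is not constant on $C_1$, and $r_m\cdot C_1>0$. For $m=2d-3$ the inclusion on $C_2$ is an equality for dimension reasons, so $r_{2d-3}\cdot C_2=0$. Thus
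\[
t,\ x,\ z=r_{d-1},\ r_d,\ \dots,\ r_{2d-3}
\]
is a sequence of nonzero classes of $\mathcal C$ which starts on one boundary ray and ends on the other. The cones spanned by two consecutive terms therefore cover $\mathcal C$.

\smallskip
\emph{Step 4: conclusion.}
Two consecutive terms $A_1,A_2$ are pullbacks of base point free classes under one admissible map. By~\eqref{eq:sections} and Zariski's lemma~\cite{hk}*{Lem.~2.8}, the ring $\bigoplus_{m_1,m_2\geq0}H^0(\X,m_1A_1+m_2A_2)$ is finitely generated. Hence so is the part of $\R(\X)$ with degrees in the cone spanned by $A_1$ and $A_2$; see~\cite{adhl}*{\S1.1.2}. Every nonzero homogeneous element of $\R(\X)$ is, up to a scalar, a product of equations of prime divisors. By Step~3, these finitely many subrings and the equations of $E_1,E_2$ generate $\R(\X)$.

Finally, an effective class $D$ without fixed components lies in one of our cones. By~\eqref{eq:sections}, the corresponding $\X''$ maps onto $\X_D$ over $V$. The fibre of $\X''$ over $0$ is finite over $M'$, so it has dimension at most $2d-3$. Lemma~\ref{lem:null} gives $\varepsilon(\X)\leq2d-5$.
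\end{proof}

\section{Obstructions to finite generation}\label{sec:obs}

\subsection{Nef classes without sections}
In this subsection the ground field may be any algebraically closed extension of $\K$. Let $F$ be a projective scheme of pure dimension $\delta\geq1$. A $\mathbb Q$-line bundle $L$ on $F$ has \emph{property} (N) if it is nef and no positive multiple of $L$ has a nonzero section on the normalization of an irreducible component of $F$.

\begin{lemma}\label{lem:N}
Property {\rm(N)} behaves as follows.
\begin{enumerate}
\item It is preserved by pullback under finite morphisms between schemes of pure dimension $\delta$, and it descends under surjective ones.
\item Consider a projective family over a smooth variety, with fibres of pure dimension $\delta$, and a $\mathbb Q$-line bundle on it. If {\rm(N)} holds on one fibre, it holds on a very general fibre.
\end{enumerate}
\end{lemma}

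\begin{proof}
For (1), take norms and pullbacks of sections. In (2), nefness follows from~\cite{laz}*{Prop.~1.4.14}, and it is enough to exclude sections on the geometric generic fibre. Suppose that $\sigma\neq0$ is a section of $mL$ on one of its normalized components, defined over a finite extension of the function field of the base. Choose a divisorial valuation ring of this extension centred at the given point, with uniformizer $\pi$. Let $\mathcal F$ be the normalized closure of the component over this ring. Write $a/b$, with $b>0$, for the minimum of $\ord_\Gamma(\sigma)/\ord_\Gamma(\pi)$ over the components $\Gamma$ of the closed fibre of $\mathcal F$. Then $\sigma^b/\pi^a$ is regular on $\mathcal F$ and nonzero on some $\Gamma$. This $\Gamma$ has dimension $\delta$ and is finite over a base extension of the given fibre, which contradicts (1).
\end{proof}

\begin{proposition}\label{pro:N}
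Let $W$ be a projective variety of dimension $n$, let $h$ be an ample class on $W$, and let $U\subseteq H^0(W,h)$ be base point free. Let $e\geq2$, and let $U_e\subseteq H^0(W,eh)$ be a subspace containing $U^e$. Let $d_1,\dots,d_c$ be positive integers with sum $b$, and assume that
\[
1\leq\delta:=n+1-c<b .
\]
Put $\mu=b/(e\delta)$. Then the zero locus in $\PP^1\times W$ of a very general element of $\bigoplus_iB_{d_i}\otimes U_e$ has pure dimension $\delta$, and $L=h-\mu t$ has property {\rm(N)} on it.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:N} it suffices to find one such zero locus. The space $U$ defines a finite map $W\to\PP^n$, so we may assume that $W=\PP^n$ and that $h$ is the hyperplane class.

We start from Ottem's construction~\cite{ott}*{\S5}. Let $E$ be a semistable bundle of rank $\delta$ and degree $b$ on an elliptic curve $C$. As $b>\delta$, it is ample and globally generated. So $\delta+1$ general sections of $h=\OO_{\PP(E)}(1)$ give a finite map $\PP(E)\to\PP^\delta$. Let $\Theta$ be a very general line bundle of degree $e$ on $C$, and choose a base point free pencil in $|\Theta|$. Together these give a finite map $\PP(E)\to\PP^1\times\PP^\delta$. Since $h^\delta=b$ and $t\cdot h^{\delta-1}=e$, the direct image cycle is the divisor of a form $f(t,y)$ of bidegree $(b,e)$.

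By semistability, $L$ is nef on $\PP(E)$; see~\cite{laz}*{Prop.~6.4.11}. A nonzero section of $me\delta L$ is a nonzero map $\Theta^{mb}\to\operatorname{Sym}^{me\delta}E$ between semistable bundles of equal slope. It forces $\Theta^{mb}$ to be a Jordan--H\"older factor of the target, which happens only for countably many $\Theta$. So (N) holds on $\PP(E)$, and hence on $\{f=0\}$.

We now cover this hypersurface by a complete intersection. Put $b_i=d_1+\dots+d_i$, and write $f=\sum_{i=1}^ct_0^{b-b_i}t_1^{b_{i-1}}p_i$, with $p_i$ of bidegree $(d_i,e)$. Give $\PP^n$ the coordinates $y_0,\dots,y_\delta,w_1,\dots,w_{c-1}$. Set $w_0=w_c=0$ and
\[
g_i:=p_i-t_0^{d_i}w_{i-1}^e+t_1^{d_i}w_i^e,\qquad1\leq i\leq c .
\]
The terms in $w$ cancel in the sum $\sum_it_0^{b-b_i}t_1^{b_{i-1}}g_i$, which is therefore equal to $f$. If $y=0$ and $t\in\PP^1$, the equations $g_i=0$ force $w=0$. So forgetting $w$ is a finite morphism from $F=\{g_1=\dots=g_c=0\}$ to $\{f=0\}$. Each component of $F$ has dimension at least $\delta$, hence exactly $\delta$. By Lemma~\ref{lem:N}, (N) holds on $F$.
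\end{proof}

\subsection{Localization at the irrelevant locus}
The variety $Y$ need not have any fibration to which Proposition~\ref{pro:N} applies. We find the required $W$ by blowing up its total coordinate space.

\begin{proposition}\label{pro:local}
Suppose that $H$ is a power along a component $\Sigma$ of codimension $n+1$. Let $d_1,\dots,d_c$ be positive integers with $1\leq n+1-c<\sum_id_i$. Let $F\subseteq\PP^1\times Y$ be a very general complete intersection of divisors of degrees $(d_i,H)$. Then $\R_{\PP^1\times Y}(F)$ is not finitely generated.
\end{proposition}

\begin{proof}
Write $H=eA+A'$ as in the definition. Let $(O,\mathfrak m)$ be the local ring of $\overline Y$ at the generic point of $\Sigma$, and let $\kappa$ be its residue field. Some section $s$ of $A'$ is a unit in $O$. Let $\mathfrak a\subseteq O$ be the ideal generated by $H^0(Y,A)$. For $u\in H^0(Y,A)$, the section $u^es$ of $H$ vanishes on $\Sigma$, so $\mathfrak a\subseteq\mathfrak m$. As $A$ is base point free, $\mathfrak a$ is $\mathfrak m$-primary. The section ring of $H$ is finite over the subring generated by the base point free system $H^0(A)^e\cdot H^0(A')$. Hence every section of $H$ is integral over the ideal $\mathfrak a^e$.

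Let $Y'\to\Spec O$ be the normalized blow-up of $\mathfrak a$. Write $\mathfrak a\OO_{Y'}=\OO(-G)$ and $h=-G$. The class $h$ is relatively ample and generated by $H^0(Y,A)$. The support of $G$ is the closed fibre, which has pure dimension $n$ over $\kappa$. By the previous paragraph, the sections of $H$ define sections of $eh$. These include $s\cdot H^0(A)^e$, so they generate $eh$.

The equations of $F$ thus define a subscheme $F'\subseteq\PP^1\times Y'$. By Bertini it is normal, and $F^\circ:=F'\setminus G$ is dense in it. The scheme $F^\circ$ is the pullback of $F$ to $\PP^1\times(\Spec O\setminus\{\mathfrak m\})$, so flat base change gives
\[
\R_{\PP^1\times Y}(F)\otimes_{\R(Y)}O=\bigoplus_{a\in\mathbb Z}H^0(F^\circ,-at).
\]
If $\R_{\PP^1\times Y}(F)$ were finitely generated, then $R:=\bigoplus_{a\geq0}H^0(F^\circ,-at)$ would be a finitely generated $O$-algebra. We show that it is not.

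Apply Proposition~\ref{pro:N} over $\overline\kappa$ to each reduced component $W$ of the geometric closed fibre of $Y'$. It excludes countably many proper closed subsets of the space of equations over $\overline\kappa$, and a very general $\K$-point avoids them all. So $L=h-\mu t$ has property (N) on the geometric closed fibre of $F'$. The class $h$ is ample on this fibre, because $(1+\mu)h=L+\mu(h+t)$.

For nonzero $\sigma\in R_a$ define
\[
w(\sigma):=\min_\Gamma\frac{\ord_\Gamma(\sigma)}{\ord_\Gamma(G)}\in\mathbb Q,
\]
where $\Gamma$ runs over the components of the closed fibre of $F'$, and put $w(0)=\infty$. Then $w(\sigma\tau)\geq w(\sigma)+w(\tau)$ and $w(\sigma+\tau)\geq\min(w(\sigma),w(\tau))$. For $m$ sufficiently divisible, $\sigma^m$ extends to a section of $m(w(\sigma)h-at)$ on $F'$ which is nonzero on some $\Gamma$.

If $a=0$, the ampleness of $h$ gives $w(\sigma)\geq0$. If $a>0$, we claim that
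\begin{equation}\label{eq:strict}
w(\sigma)>a/\mu .
\end{equation}
Otherwise, multiply the above section by a suitable power of a section of $h$ which is nonzero on $\Gamma$. The result is a section of $(ma/\mu)L$ which is nonzero on $\Gamma$, contradicting (N).

If $R$ had finitely many homogeneous generators, \eqref{eq:strict} would give a constant $\lambda>1/\mu$ with $w(\sigma)\geq\lambda a$ for all $a$ and all $\sigma\in R_a$. On the other hand, for rational $\eta>0$ the class $L+\eta h$ is ample on the closed fibre, hence relatively ample on $F'$. So a multiple $m((1+\eta)h-\mu t)$ has a section which is nonzero on some $\Gamma$. Its restriction to $F^\circ$ is an element $\sigma\in R_{m\mu}$ with $w(\sigma)=m(1+\eta)$. Thus $\lambda\leq(1+\eta)/\mu$ for all $\eta$, a contradiction.
\end{proof}

\subsection{Products of lines}
Case (1) below is the curve case of Ottem's construction. The symmetry used in case (3) was studied by Dionne and Roth~\cite{dr}.

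\begin{proposition}\label{pro:lines}
Let $F\subseteq(\PP^1)^k$ be a very general hypersurface of degree $\dd$. Then $\R_{(\PP^1)^k}(F)$ is not finitely generated in each of the following cases:
\begin{enumerate}
\item $\dd=(d_1,d_2)$ with $d_1,d_2\geq2$;
\item $\dd=(3,1,1,1)$;
\item $\dd=(d,1,1)$ with $d\geq4$.
\end{enumerate}
\end{proposition}

\begin{proof}
If a ring $\R_Z(F)$ is finitely generated, the degrees of its nonzero elements span a rational polyhedral cone. In particular, every class of $\Pic(Z)$ which is nef on $F$ has an effective multiple. So (1) follows from Proposition~\ref{pro:N}, with $W=\PP^1$, $c=1$ and $e=d_2$.

We prove (2). By Lemmas~\ref{lem:flip} and~\ref{lem:fibre}, it suffices to treat the curve $C\subseteq(\PP^1)^3$ cut out by two very general forms of degree $(1,1,1)$. Its projection to the first two factors is finite. The image is defined by the determinant of a very general $2\times2$ matrix of forms of degree $(1,1)$. A general form of degree $(2,2)$ is such a determinant, being the restriction of a smooth quadric under the Segre embedding. By Proposition~\ref{pro:N} and Lemma~\ref{lem:N}, some ambient class has property (N) on $C$.

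We prove (3). Let $t,x,y$ be the three hyperplane classes. The surface $F$ is the blow-up of $\PP^1\times\PP^1$ at the $2d$ base points of a pencil of bidegree $(d,1)$. Its exceptional divisor has class $E=dt+x-y$. By the Koszul resolution, the base points determine the pencil. Pencils and sets of $2d$ points both depend on $4d$ parameters, so the base points are very general.

The function $D\mapsto h^0(F,D)$ on $\mathbb Z^3$ is the same for all very general $F$. It is therefore invariant under two involutions. The first, $s_1$, exchanges $x$ and $y$ and fixes $t$. The second, $s_2$, exchanges $t$ and $x$ and fixes $E$. For $\alpha=x-y$ and $\beta=t-x$ we have
\[
s_1\alpha=-\alpha,\qquad s_1\beta=\alpha+\beta,\qquad s_2\alpha=\alpha+d\beta,\qquad s_2\beta=-\beta .
\]
On the span of $\alpha$ and $\beta$, the product $s_1s_2$ has determinant $1$ and trace $d-2\geq2$, and it is not the identity. So it has infinite order. It preserves the cone spanned by the effective classes of $\mathbb Z^3$, which is pointed and three-dimensional. A rational polyhedral cone with these properties has only finitely many lattice automorphisms. Hence the ring is not finitely generated.
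\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A general $X$ is smooth, and $\R(X)=\R_Z(X)$ by the Grothendieck--Lefschetz theorem.

We prove (1), by applying Theorem~\ref{thm:base} in each case.

Let $\dd=(1,\dots,1)$ or $(2,1,\dots,1)$. Take $M=(\PP^1)^k$ and $\mathcal E=\OO(\dd)$. The class $-K_M-\det\mathcal E$ is $(1,\dots,1)$ or $(0,1,\dots,1)$, so it is nef. It is big on the general zero locus, which is generically finite over the last $k-1$ factors. Hence $\varepsilon=0$, and $\nu(Y)\geq2$ suffices.

Let $\dd=(d)$ with $d\geq3$. By Lemma~\ref{lem:flip} we may replace $X$ by $X^+$, and take $M=\PP^{d-1}$ and $\mathcal E=\mathcal S$. The class $-K_M-\det\mathcal E=(d-2)z$ is ample, and the general zero locus consists of $d$ points. Here $c=d-1$, so $\nu(Y)\geq d$ suffices.

Let $\dd=(3,1,1)$. We again pass to $X^+$, with $M=\PP^2\times\PP^1\times\PP^1$ and $\mathcal E=\mathcal S\boxtimes\OO(1,1)$. Then $-K_M-\det\mathcal E=z$. The general zero locus is a surface of degree two over $\PP^2$, so $z$ is big on it. Here $c=2$, so $\nu(Y)\geq3$ suffices.

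Let $\dd=(d,1)$ with $d\geq3$. By Proposition~\ref{pro:pencil}, it suffices that $\nu(Y)\geq2+(2d-5)=2d-3$.

We prove (2). If $\dd$ does not have finite type, then either $d_2\geq2$, or $\dd$ begins with $(3,1,1,1)$, or it begins with $(d,1,1)$ for some $d\geq4$. Project $X$ to the product of $Y$ and the remaining lines. The very general fibre is one of the hypersurfaces of Proposition~\ref{pro:lines}, and Lemma~\ref{lem:fibre} applies.

We prove (3). Let $n+1$ be the codimension of the given component, so that $1\leq n<n(\dd)$. Suppose first that $n<d_1$. A very general fibre of $X$ over the last $k-1$ lines is a very general hypersurface of degree $(d_1,H)$ in $\PP^1\times Y$. We conclude by Proposition~\ref{pro:local}, with $c=1$, and Lemma~\ref{lem:fibre}.

If $n\geq d_1$, the table shows that $\dd=(d,1)$ and $d\leq n\leq2d-4$. Replace $X$ by $X^+\subseteq\PP^{d-1}\times\PP^1\times Y$. Its very general fibre over $\PP^{d-1}$ is a very general complete intersection of $c=d-1$ divisors of degree $(1,H)$ in $\PP^1\times Y$. We have
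\[
2\leq n+1-c\leq d-2<c .
\]
Proposition~\ref{pro:local} and Lemma~\ref{lem:fibre} show that $\R(X)$ is not finitely generated.
\end{proof}

\section{Proof of Corollary~\ref{cor:products}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
The irrelevant locus of $\PP^{n_1}\times\dots\times\PP^{n_l}$ has one component for each factor, of codimension $n_j+1$. If $e_j\geq2$, the class $(e_1,\dots,e_l)$ is a power along the $j$-th component. So the conditions are necessary, by parts (2) and (3) of Theorem~\ref{thm:main}.

Conversely, assume that they hold. If all $n_j\geq n(\dd)$, part (1) applies. This covers the case where all $e_j\geq2$ and the case $d_1\leq2$. Under our assumptions, the only other possibility is that $\dd$ is $(3)$, $(3,1)$ or $(3,1,1)$. Then $n(\dd)=3$, and every factor $\PP^2$ has $e_j=1$.

Let $s$ be the number of these factors, with hyperplane classes $h_1,\dots,h_s$. Let $Y$ be the product of the factors of dimension at least three. Pass to $X^+$, and take
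\[
M=\PP^2\times(\PP^1)^{k-1}\times(\PP^2)^s,\qquad\mathcal E=\mathcal S\boxtimes\OO(1,\dots,1).
\]
Then $-K_M-\det\mathcal E=z+h_1+\dots+h_s$ is nef. Consider the projection $\X\to\PP^2\times(\PP^2)^s\times V$. Its fibre through a general point is cut out in $(\PP^1)^{k-1}$ by two general multilinear forms vanishing at a given point. This fibre is finite, because $k-1\leq2$. Hence the class is big on the general zero locus. Since $c=2$ and $\nu(Y)\geq3$, Theorem~\ref{thm:base} applies.
\end{proof}

\section{Applications}\label{sec:app}

With a single factor $\PP^1$, our two methods give a sharp criterion in higher codimension too.

\begin{corollary}\label{cor:ci}
Let $H=eA$, with $e\geq2$ and $A$ base point free. Let $X\subseteq\PP^1\times Y$ be a very general complete intersection of divisors of degrees $(d_1,H),\dots,(d_c,H)$, with all $d_i\geq1$. Assume that $\dim X\geq3$, $c\leq\nu(Y)$ and $\sum_id_i\geq2$. Then $X$ is a Mori dream space if and only if
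\[
\sum_{i=1}^c(d_i+1)\leq\nu(Y)+1 .
\]
\end{corollary}

\begin{proof}
The Picard groups agree by Grothendieck--Lefschetz. If the inequality fails, Proposition~\ref{pro:local} applies with $n=\nu(Y)$. For the converse, take $M=\PP^1$ and $\mathcal E=\bigoplus_i\OO(d_i)$. Then $\Spec\R(\X)$ is the affine space $B_1\times\bigoplus_iB_{d_i-1}$, mapped to $V$ by $(\ell,z_1,\dots,z_c)\mapsto(\ell z_1,\dots,\ell z_c)$. Hence $\mathcal N$ is the union of two linear spaces, of dimensions $2$ and $\sum_id_i$. So $\varepsilon(\X)=\sum_id_i-2$, and Theorem~\ref{thm:base} gives the statement.
\end{proof}

For $c=1$, the tensor product in Theorem~\ref{thm:base} is obtained from $\R(Y)$ by adjoining the coefficients of $\ell$ and $z$, subject to the $d+1$ equations $f=\ell z$. This is the presentation found in~\cites{ott,hlu,dl}.

\begin{example}
Let $X\subseteq\PP^1\times\PP^1\times\PP^n$ be very general of degree $(a,b,e)$, with $a\geq b\geq1$, $e\geq2$ and $n\geq2$. By Corollary~\ref{cor:products}, $X$ is a Mori dream space if and only if
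\[
b=1\qquad\text{and}\qquad2a\leq n+3 .
\]
For instance, take degree $(4,1,e)$ and $n=4$. The general fibres of $X$ over each of the three factors are Mori dream spaces, but $X$ is not one. The obstruction lies in the fibres of the rational map $z\colon X\dashrightarrow\PP^3$, which is defined by sections that do not extend to the ambient space.
\end{example}

\begin{example}
For $k\geq4$, a very general ample hypersurface of $(\PP^1)^k$ is a Mori dream space if and only if its degree is $(1,\dots,1)$ or $(2,1,\dots,1)$, up to order. Hence, in every other degree, the algorithm of~\cite{hlu} does not terminate on the very general hypersurface.
\end{example}

\end{document}
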